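\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ZI}{\mathbb Z_{\mathbb I}}

\title{A short proof of an explicit transcendence measure for $e$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the explicit transcendence measure for $e$ due to Ernvall-Hyt\"onen, Matala-aho and Sepp\"al\"a, with their range of degrees and heights and with their constants (one misprint being corrected). A single integral, non-zero for reasons of sign, replaces the system of Hermite--Pad\'e approximations and its determinant. The common factors come from Leibniz's rule.
\end{abstract}

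\maketitle

\section{Introduction}

For $m\ge1$ and $H>1$, write $H^{-\omega(m,H)}$ for the least absolute value of
\[
\Lambda=\lambda_0+\lambda_1e+\ldots+\lambda_me^m,
\]
where the $\lambda_j$ are integers, not all zero, and $|\lambda_1|,\ldots,|\lambda_m|\le H$. Upper bounds for $\omega(m,H)$ are known as transcendence measures for $e$. The first one was found by Borel \cite{Borel}. Popken \cite{Popken} obtained the correct main term $m$, and Mahler \cite{Mahler} showed that
\[
\omega(m,H)<m+\frac{Cm^2\log(m+1)}{\log\log H}
\]
with an absolute constant $C$, once $H$ is large in terms of $m$. Khassa and Srinivasan \cite{KS} reached $C=98$ and Hata \cite{Hata} reached $C=1$. Hata also discovered that the integers in the underlying approximations have a large common factor.

Ernvall-Hyt\"onen, Matala-aho and Sepp\"al\"a \cite{EMS} made the gain from this factor fully explicit. They construct $m+1$ systems of Hermite--Pad\'e approximations, prove that their determinant is non-zero, extract the common factor from multinomial expansions of the coefficients, and apply a general criterion for linear forms. The same scheme was later used for $e^{1/n}$ in \cite{DEFR}. In a different direction, Roy \cite{Roy} estimated Hermite's approximations at all places of a number field, using Cauchy's inequalities at the finite places and Mahler's determinant for independence.

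In this article we prove the main theorem of \cite{EMS} directly. We attach to $\Lambda$ a step function and a single integral of Hermite's type \cite{Hermite}. The polynomial in the integral is chosen to change sign together with the step function, so the integral is non-zero and no determinant is needed. The polynomial is never expanded, since its linear factors contribute to the common factor one at a time. Finally, all losses of lower order are collected into one quantity, which is bounded once.

The tools are classical. To our knowledge, the choice of signs goes back to Stieltjes's proof of the transcendence of $e$ \cite{Stieltjes}. The divisibility argument is a local form of Hurwitz's lemma on power series with integral derivatives \cite{Hurwitz}. The use of the gamma integral is standard (see \cite[Section 2]{Roy}), while the reduction to $m=5$ in Lemma \ref{max} and the closing computation with the function $z$ follow \cite{EMS}. What we add is that these tools suffice for the whole theorem, with no loss in the constants. The only results quoted without proof are the formulas of Stirling and Legendre.

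\section{Main result}

Let $m\ge2$. Put $s=e$ if $m=2$ and $s=m(\log m)^2$ if $m\ge3$. Write $z(y)$ for the solution $z\ge1/e$ of $z\log z=y$. The letter $p$ always stands for a prime. For $m\ge5$ define
\begin{gather*}
w_p(x)=1-\frac px-\frac{p-1}{\log p}\,\frac{\log x}{x},\\
\kappa_m=\frac1m\sum_{p\le\frac{m+1}2}\min_{0\le j\le m}
\left\{\left\lfloor\frac jp\right\rfloor+\left\lfloor\frac{m-j}p\right\rfloor\right\}
\frac{\log p}{p-1}\,w_p(se^s),\\
b=(m+1)\log(m+1)-(1+\kappa_m)m+0.0000525,\\
d=\left(m+\tfrac12\right)\log m-(1+\kappa_m)m-0.02394,\\
B=b+md,\qquad D=b+m+me^{-s}.
\end{gather*}
For $m\le4$ the constants are
\[
\begin{array}{c|ccc}
m&d&B&D\\ \hline
2&0.3654&2.4099&3.8111\\
3&0.5139&3.6433&5.1819\\
4&1.6016&9.7676&7.3631
\end{array}
\]
Let $\ZI$ be the ring of integers of an imaginary quadratic field $\mathbb I$.

\begin{theorem}[{\cite[Theorem 2.1]{EMS}}]\label{main}
Suppose that $m\ge2$ and $\log H\ge se^s$, and put
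\[
Z=z\!\left(\frac{\log(2H)}{1-d/s}\right),\qquad
\epsilon(H)=\frac{BZ+m\log Z}{\log(2H)}.
\]
If $\lambda_0,\ldots,\lambda_m\in\ZI$ are not all zero and $\max_{1\le j\le m}|\lambda_j|\le H$, then
\begin{equation}\label{bound}
|\lambda_0+\lambda_1e+\ldots+\lambda_me^m|>\frac1{2e^D}(2H)^{-m-\epsilon(H)}.
\end{equation}
\end{theorem}

\begin{corollary}[{\cite[Corollary 2.2]{EMS}}]\label{cor}
Under the same hypotheses, and with $\gamma=(s+\log s)/(s-d)$,
\[
|\lambda_0+\lambda_1e+\ldots+\lambda_me^m|>
\frac1{2e^D}\left(\frac{\log\log(2H)}{\gamma\log(2H)}\right)^m
(2H)^{-m-\frac{\gamma B}{\log\log(2H)}}.
\]
\end{corollary}

\begin{remark}\label{misprint}
In Section 2 of the arXiv version of \cite{EMS}, the last term of $d$ for $m\ge5$ is printed as $-1.02394$. This is a misprint. The value obtained in Lemma 7.2 of that paper, and used to prove the theorem in its Section 8, is $-0.02394$. It is also the value for which their relation $B=b+md$ gives their printed $B$. We therefore use $-0.02394$; our $B$ and $D$ are exactly the printed ones. With the misprinted value we claim \eqref{bound} only for larger $H$, see Remark \ref{last}.
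\end{remark}

\section{Preliminaries and notation}

Put $F(x)=F_m(x)=x(x-1)\cdots(x-m)$ and $c=2e^mm!$, and let
\[
r_p=\left\lfloor\frac{m+1}p\right\rfloor-1,\qquad K=\prod_pp^{r_p/(p-1)}.
\]
All sums and products over $p$ are restricted to $p\le(m+1)/2$. Thus $K=1,2,2$ for $m=2,3,4$. We use three more constants:
\[
\begin{array}{c|cccc}
&m=2&m=3&m=4&m\ge5\\ \hline
M&0.385&1&3.632&16.901\,m!/120\\
\rho&0&0&0&\sum_pr_p\\
\eta&0.31&0.2&0.0048&0.00045
\end{array}
\]
Let $v_p$ be the $p$-adic valuation. Since $r_p\le\lfloor(m-1)/p\rfloor\le v_p((m-1)!)$ and $\sum_{k=2}^m1/k\le\log m$, we have
\begin{equation}\label{K}
K\le(m-1)!,\qquad \rho\le m\log m.
\end{equation}

\begin{lemma}\label{max}
We have $|F(x)|\le M$ for $0\le x\le m$.
\end{lemma}

\begin{proof}
For $m=2,3,4,5$ the critical points other than $m/2$ satisfy a linear or quadratic equation in $y=(x-m/2)^2$. The maximum of $|F|$ occurs at
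\[
y=\frac13,\qquad\frac54,\qquad\frac{15+\sqrt{145}}{10},\qquad\frac{35+8\sqrt7}{12},
\]
and equals $0.3849\ldots$, $1$, $3.6314\ldots$, $16.9008\ldots$, respectively. For $m\ge6$ we may assume by symmetry that $x\le m/2$. Then $|F_m(x)|\le m|F_{m-1}(x)|$, and induction applies.
\end{proof}

Stirling's formula reads $k!=\sqrt{2\pi k}\,(k/e)^ke^{\theta/(12k)}$ with $0<\theta<1$. In particular,
\begin{equation}\label{stirling}
\sqrt{2\pi/k}\,(k/e)^k\le(k-1)!\le(k/e)^k\qquad(k\ge7).
\end{equation}
Legendre's formula reads $v_p(n!)=(n-\sum a_i)/(p-1)$, where the $a_i$ are the digits of $n$ in base $p$. Here $p^{a_i/(p-1)}\le1+a_i$ by convexity. Also $\prod(1+a_i)\le n+1$, as the product counts the non-negative integers whose digits do not exceed those of $n$. Hence
\begin{equation}\label{legendre}
p^{v_p(n!)}\ge\frac{p^{n/(p-1)}}{n+1}.
\end{equation}

\section{Common factors}

For $n\ge0$ define the positive integer
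\[
\Delta_n=n!\,K^n\quad(m\le4),\qquad
\Delta_n=n!\prod_pp^{r_pv_p(n!)}\quad(m\ge5).
\]
By \eqref{legendre}, in both cases
\begin{equation}\label{Delta}
\Delta_n\ge n!\,K^n(n+1)^{-\rho}.
\end{equation}

\begin{lemma}\label{factor}
Let $f=F^ng$ with $g\in\Z[x]$. Then $\Delta_n$ divides $f^{(k)}(j)$ for all $k\ge0$ and $j=0,1,\ldots,m$.
\end{lemma}

\begin{proof}
Fix $j$ and an arbitrary prime $p$. By Leibniz's rule,
\[
A=\{u\in\mathbb Q[x]: v_p(u^{(k)}(j))\ge0\text{ for all }k\ge0\}
\]
is a ring, and it contains $\Z[x]$. If $u\in A$ and $v_p(u(j))\ge1$, then $u^n/n!\in A$. Indeed, its value at $j$ is $p$-integral because $v_p(n!)\le n$, and its derivative $u'\cdot u^{n-1}/(n-1)!$ lies in $A$ by induction on $n$.

For $m\ge5$, apply this to each factor $u=x-i$ of $F$ with $i\equiv j\pmod p$. If there are $r$ such factors, then $f/(n!)^r\in A$. Since $r\ge\max\{1,\lfloor(m+1)/p\rfloor\}$, it follows that $f/\Delta_n\in A$.

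For $m\le4$, apply it to $u=F/K$ to get $f/\Delta_n\in A$ again. This is allowed: $F(j)=0$, and for $m=3,4$ the number $F'(j)=\pm j!\,(m-j)!$ is even and $F''\in2\Z[x]$.
\end{proof}

\section{A numerical linear form}

Let $H$ and $\lambda_0,\ldots,\lambda_m$ be as in Theorem \ref{main}, and let $\Lambda=\sum_j\lambda_je^j$. For integers $l\ge1$ put
\[
Q(l)=\frac{((m+1)l-1)!}{\Delta_{l-1}},\qquad R(l)=\frac{cM^{l-1}}{\Delta_{l-1}}.
\]

\begin{lemma}\label{key}
If $|\Lambda|\le1$, then $1\le|\Lambda|Q(l)+HR(l)$ for every $l\ge1$.
\end{lemma}

\begin{proof}
Put $n=l-1$ and consider the step function
\[
\mu(x)=\sum_{0\le j\le\min\{x,m\}}\lambda_je^j\qquad(x\ge0).
\]
It equals $\Lambda$ for $x\ge m$, and everywhere
$|\mu(x)|=|\Lambda-\sum_{j>x}\lambda_je^j|\le2e^mH$.
Let $f=F^ng$ with $g\in\Z[x]$. Integration by parts gives
$\sum_{k\ge0}f^{(k)}(j)=e^j\int_j^\infty f(x)e^{-x}\,\mathrm dx$, so by Lemma \ref{factor}
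\[
W:=\int_0^\infty\mu(x)f(x)e^{-x}\,\mathrm dx
=\sum_{j=0}^m\lambda_j\sum_{k\ge0}f^{(k)}(j)\in\Delta_n\ZI.
\]

We now choose $g$. At least one of $\operatorname{Re}\mu$ and $\operatorname{Im}\mu$ is not identically zero; call it $\varphi$. The function $\varphi F^n$ has constant sign, or vanishes, on each of the intervals $(0,1),\ldots,(m-1,m),(m,\infty)$. Every pattern of signs on these intervals is realized by a polynomial
\[
g(x)=\pm\prod_{j\in S}(x-j),\qquad S\subseteq\{1,\ldots,m\},
\]
where $S$ is the set of points at which the sign is to change. So we can arrange that $\varphi f\ge0$. Then $\int_0^\infty\varphi fe^{-x}\,\mathrm dx>0$, whence $W\ne0$. Non-zero elements of $\ZI$ have absolute value at least $1$, and therefore $|W|\ge\Delta_n$.

On $[i,i+1]$, where $0\le i<m$, we have $|g|\le i!\,(m-i)!\le m!$. Thus $|f|\le m!\,M^n$ on $[0,m]$ by Lemma \ref{max}. For $x\ge m$ we have $|f(x)|\le x^{(m+1)l-1}$. Consequently
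\[
\Delta_n\le cHM^n\int_0^me^{-x}\,\mathrm dx+|\Lambda|\int_m^\infty x^{(m+1)l-1}e^{-x}\,\mathrm dx
\le cHM^n+|\Lambda|\,((m+1)l-1)!.\qedhere
\]
\end{proof}

It remains to estimate $Q$ and $R$ and to choose $l$. Put
\[
\beta=(m+1)\log(m+1)-m-\log K+\eta,\qquad
\delta=1+\log M-\log K+\eta.
\]

\begin{lemma}\label{size}
For integers $l\ge e^s$ we have
\[
\log Q(l)\le ml\log l+\beta l-m,\qquad \log R(l)\le-l\log l+\delta l.
\]
\end{lemma}

\begin{proof}
Let
\[
E(l)=\frac{cK}{M\sqrt{2\pi}}\,l^{\rho+1/2}.
\]
By \eqref{stirling} and \eqref{Delta} we have $1/\Delta_{l-1}\le(M/c)E(l)\,(e/(Kl))^l$. Using \eqref{stirling} also for the numerator of $Q$, we get
\[
Q(l)\le\frac Mc\,E(l)\,e^{ml\log l+(\beta-\eta)l},\qquad
R(l)\le E(l)\,e^{-l\log l+(\delta-\eta)l}.
\]
As $M/c\le e^{-m}$, both claims follow once we show that $\log E(l)\le\eta l$.

For $m=2,3,4$ the quotient $(\log E(l))/l$ is decreasing, so it is enough to check $l=\lceil e^s\rceil=16,\ 38,\ 2181$. There $\log E(l)$ is less than $4.81,\ 7.08,\ 10.21$, while $\eta l$ is at least $4.96,\ 7.6,\ 10.46$.

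For $m\ge5$ we have $l\ge m^m\ge6e^m$, so \eqref{K} gives $cK/(M\sqrt{2\pi})\le6e^mK\le l^2$. Moreover $\rho+\frac52\le m\log m+\frac52\le s\le\log l$. Since $l\ge e^{5(\log5)^2}>400000$, we conclude that
\[
\log E(l)\le\left(\rho+\tfrac52\right)\log l\le(\log l)^2\le0.00042\,l.\qedhere
\]
\end{proof}

\section{Measure}

We first compare $\beta$ and $\delta$ with the constants of the theorem.

\begin{lemma}\label{compare}
We have $0<\delta\le d<s$, $\ 0<\beta\le D-1$ and $\beta+m\delta\le B$.
\end{lemma}

\begin{proof}
Positivity follows from \eqref{K}, because $eM>(m-1)!$ and
$(m+1)\log(m+1)-m=\int_1^{m+1}\log x\,\mathrm dx\ge\log m!$.
For $m=2,3,4$ the pairs $(\delta,\beta)$, rounded upwards, are
\[
(0.3555,\ 1.6059),\qquad(0.5069,\ 2.0521),\qquad(1.6015,\ 3.3589),
\]
and the other inequalities can be read off.

Let $m\ge5$. For $p\le m$ we have $0<1-w_p(se^s)\le4me^{-s}<1$. The choice $j=p-1$ shows that the minimum in the definition of $\kappa_m$ is at most $r_p$. Hence $0\le m\kappa_m\le\log K$. In particular $d<(m+\frac12)\log m<s$. By Stirling's formula,
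\[
\log M-\left(m+\tfrac12\right)\log m+m\le\log\frac{16.901\sqrt{2\pi}}{120}+\frac1{60}<-1.0245.
\]
Therefore $\delta\le d-0.0001$ and $\beta\le b+0.0004$. These give $\beta+m\delta\le b+md=B$ and $\beta\le D-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use Lemma \ref{compare} throughout. Choose $t>1$ with
\[
t\log t-\delta t=\log(2H).
\]
Then $t\log t>se^s$, so $t>e^s$ and
\begin{equation}\label{t}
\log(2H)=\left(1-\frac\delta{\log t}\right)t\log t\ge\left(1-\frac ds\right)t\log t.
\end{equation}
This means that $t\le Z$.

The right-hand side of \eqref{bound} is less than $1$, so we may assume that $|\Lambda|\le1$. Take $l=\lceil t\rceil$. Since $l(\log l-\delta)\ge\log(2H)$, Lemma \ref{size} gives $HR(l)\le\frac12$, and Lemma \ref{key} gives
\[
|\Lambda|\ge\frac1{2Q(l)}.
\]
Finally, $l\le t+1$ and $\log l\le\log t+1/t$. As $t>m$, Lemma \ref{size} yields
\begin{align*}
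\log Q(l)&\le mt\log t+\beta t+m\log t+\beta+\frac mt\\
&=m\log(2H)+(\beta+m\delta)t+m\log t+\beta+\frac mt\\
&<m\log(2H)+BZ+m\log Z+D.
\end{align*}
This proves \eqref{bound}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\log Z\ge s\ge e$, we have
\[
\log\log(2H)\le\log(Z\log Z)\le\left(1+\frac{\log s}s\right)\log Z.
\]
Together with $Z\log Z=\log(2H)/(1-d/s)$, this gives $Z\le\gamma\log(2H)/\log\log(2H)$. Insert this bound into \eqref{bound}.
\end{proof}

\begin{remark}\label{last}
If $m\ge5$ and $\log H\ge4se^{4s}$, then $d$ may be replaced in the definition of $Z$ by $d-1$, the misprinted value of Remark \ref{misprint}. Indeed, $r_2<v_2((m-1)!)$, so $K\le(m-1)!/2$ and $d\ge\delta>1+\log1.4>4/3$. Now $\log t>4s$, and in \eqref{t} we get $\delta/\log t\le d/(4s)\le(d-1)/s$.
\end{remark}

\end{document}
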